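# Deterministic homogenization under a Lindeberg condition, with sharp rates and iterated moment bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fast–slow systems whose fast dynamics is modelled by a Young tower, or by a family of towers. Convergence to a diffusion was known when the return time $\tau$ has a moment of order $p>2$. We prove it, together with the iterated weak invariance principle, under a Lindeberg condition. This covers $\tau\in L^2$ and the whole domain of attraction of the normal law, and that range cannot be enlarged. In particular it covers intermittent maps at and near the critical parameter $\gamma=\frac12$. We also obtain the sharp weak rate of convergence, and a Rosenthal inequality for iterated sums of every order that needs only $\tau\in L^1$.

## 1. Introduction

Consider the system
$$x_{j+1}=x_j+n^{-1}a(x_j,y_j)+\varepsilon\, b(x_j,y_j),\qquad y_{j+1}=Ty_j,\qquad x_0=\xi\in\mathbb R^d. \tag{1}$$
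Here $b(x,\cdot)$ has mean zero, and $T,a,b,\varepsilon$ may depend on $n$. The map $T$ is modelled by a Young tower with return time $\tau$. Homogenization means that $\hat x_n(t)=x_{\lfloor nt\rfloor}$ converges in law to a diffusion.

### Previous results

Korepanov, Kosloff and Melbourne [KKM22] treat nonuniformly expanding maps with $\varepsilon=n^{-1/2}$. They prove the iterated weak invariance principle (WIP) for families with $\tau_n^2$ uniformly integrable. For $\tau\in L^p$, $p\ge2$, they prove that second-order iterated sums are $O(n)$ in $L^{p-1}$. With the rough path theory of [CFKMZ22] this gives homogenization when $p>2$ and $b$ is $C^\alpha$ in $x$ with $\alpha>2+d/(p-1)$.

Fleming-Vázquez [FV22, FV23] extended this to nonuniformly hyperbolic maps and families with tails $O(t^{-p})$, again for $p>2$. To my knowledge these are the best results on diffusion limits of (1) over Young towers with general $b$.

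At the boundary of this range, the iterated WIP is known for a fixed tower with $\tau\in L^2$ [KM16, MV16]. A rough invariance principle under second moments is known for regenerative processes [O21]. For tails of order $t^{-2}$, the central limit theorem and the ordinary WIP hold with normalization $\sqrt{n\log n}$ [G04, LMM25]. The ordinary WIP gives homogenization only for special $b$, such as additive or exact noise [GM13].

Rates are known for scalar Birkhoff sums [G05], for the WIP [AM19, FV25], and for scalar slow variables with product noise [AM19]. Friz and Kifer [FK24] obtain strong approximations with a small exponent under fast mixing assumptions.

### What is new

1. **Homogenization and the iterated WIP under a Lindeberg condition** (Theorems 1 and 2). The variance of $\tau$ may be infinite. Homogenization is new already for one map with $\tau\in L^2$. We need only $b\in C^2$ in $x$, in every dimension. For a fixed tower the condition on $\tau$ is optimal (Corollary 5).
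2. **A Rosenthal inequality for iterated sums** (Theorem 3). It holds in variation norm, for all orders, all exponents $q\ge2$ and all integrable $\tau$. It contains the moment bounds for Young towers in [KKM22, FV22].
3. **The sharp weak rate** (Theorem 4) for general $b$ in any dimension. The rate is $n^{-1/2}$ if $\tau\in L^3$, and $n^{-(p-2)/2}$ for tails $O(t^{-p})$ with $2<p<3$.

We treat discrete time only, and we assume that $a$, like $b$, is Hölder in $y$. Theorem 4 concerns smooth functions of the slow variable at one time, so it does not replace the path-space rates cited above.

Homogenization is proved without rough paths, from one quantitative estimate for the martingale problem (Proposition 10). The use of martingale problems for deterministic fast–slow systems goes back to Dolgopyat [D04]. The telescoping in the proof is in the spirit of Rio's version of the Lindeberg method [R95].

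## 2. Setting and results

### Towers

Let $\Omega=\mathcal A^{\mathbb Z}$ with $\mathcal A$ countable. Let $\sigma$ be the left shift and $\mathbb P$ a $\sigma$-invariant probability measure. Let $\mathcal F_k$ be generated by $(\omega_j)_{j<k}$ and $\mathcal F^k$ by $(\omega_j)_{j\ge k}$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. Fix $K\ge1$ and $\theta\in(0,1)$, and assume
$$|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|\le K\theta^m\,\mathbb P(A)\mathbb P(B)\qquad(A\in\mathcal F_0,\ B\in\mathcal F^m,\ m\ge0). \tag{M}$$
Let $\tau=\tau(\omega_0)$ take positive integer values, with $\bar\tau=\mathbb E\tau\le K$. Put
$$\Delta=\{(\omega,\ell):0\le\ell<\tau(\omega)\},\qquad \mu=(\mathbb P\times\text{counting})/\bar\tau .$$
Define $T(\omega,\ell)=(\omega,\ell+1)$, where $(\omega,\tau(\omega))$ is identified with $(\sigma\omega,0)$. We call this a *$(K,\theta)$-tower*. The part of the orbit lying over $\sigma^k\omega$ is the $k$th *excursion*. Excursion $0$ may be incomplete.

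Write $\omega\sim_s\omega'$ if $\omega_j=\omega'_j$ for $|j|\le s$. For a Banach-valued function $v$ on $\Delta$, put $v_\ell=v(\cdot,\ell)$. Let $\|v\|_\theta$ be the least constant such that
$$\|v\|\le\|v\|_\theta,\qquad \|v_\ell(\omega)-v_\ell(\omega')\|\le\theta^s\|v\|_\theta\quad\text{whenever }\omega\sim_s\omega',\ s\ge0.$$
We call $v$ *Hölder* if $\|v\|_\theta<\infty$.

This is the usual symbolic form of a Young tower. For a nonuniformly expanding map as in [KKM22], let $\mathbb P$ be the stationary law of the itinerary under the induced map, and let $P$ be the induced transfer operator. For a cylinder $A$ of length $k$, bounded distortion bounds the Hölder norm of $P^k1_A/\mathbb P(A)$. Exponential contraction of $P$ then gives (M), with constants that are uniform over uniform families [KKM19]. Hölder observables lift to Hölder functions on $\Delta$. The same holds for nonuniformly hyperbolic maps as in [FV22, §3.1], using two-sided itineraries in the natural extension. So our results apply to both classes.

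We write $\mathbf E$ for integration against $\mu$. For $k\ge1$, let $\mathcal G_k$ be the $\sigma$-algebra on $\Delta$ generated by $\ell$ and $\mathcal F_k$. Since $\tau$ is $\mathcal F_1$-measurable, $\mathbf E[G\mid\mathcal G_k]=\mathbb E_kG$ for functions $G$ of $\omega$.

### Coefficients

Let $v,v'$ be real Hölder functions of mean zero, and put $V=\sum_{\ell<\tau}v_\ell$ and $V'=\sum_{\ell<\tau}v'_\ell$. Define
$$\mathcal E_R(v,v')=\frac1{\bar\tau}\Big(\mathbb E\Big[1_{\tau\le R}\sum_{0\le i<j<\tau}v_iv'_j\Big]+\sum_{m\ge1}\mathbb E[V\cdot V'\circ\sigma^m]\Big),$$
$$\mathcal S_R(v,v')=\mathbf E[vv']+\mathcal E_R(v,v')+\mathcal E_R(v',v).$$
By Lemma 7 below the series converges, and
$$|\mathcal E_R(v,v')|\le C\|v\|_\theta\|v'\|_\theta\big(1+\mathbb E[\tau^21_{\tau\le R}]\big). \tag{2}$$
If $\tau\in L^2$ we may take $R=\infty$. For nonuniformly expanding maps, $\mathcal E_\infty$ and $\mathcal S_\infty$ give the matrices $E=\int\chi\otimes\phi$ and $\Sigma$ of [KKM22, §2.3].

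Let $C^r$ denote the functions on $\mathbb R^d$ with bounded continuous derivatives of orders $0,\dots,r$. We assume that $a:\Delta\to C^1$ and $b:\Delta\to C^2$ satisfy
$$\|a\|_\theta\le K,\qquad\|b\|_\theta\le K,\qquad \mathbf E\,b(x,\cdot)=0\ \text{ for all }x. \tag{H}$$
Define
$$\tilde a_n^i(x)=\mathbf E\,a^i(x,\cdot)+n\varepsilon^2\sum_{j=1}^d\mathcal E_{1/\varepsilon}\big(b^j(x,\cdot),\partial_jb^i(x,\cdot)\big),\qquad
\Sigma_n^{ij}(x)=n\varepsilon^2\,\mathcal S_{1/\varepsilon}\big(b^i(x,\cdot),b^j(x,\cdot)\big),$$
and let $\mathcal L_n=\tilde a_n\cdot\nabla+\frac12\Sigma_n:\nabla^2$.

### The Lindeberg condition

The tower, the functions $a,b$ and the number $\varepsilon\in(0,1]$ may depend on $n$, while $K,\theta,d$ are fixed. We usually suppress $n$. With $u=\varepsilon\tau$, the condition is
$$n\,\mathbb E[u^2\wedge u]\le K,\qquad \eta_n:=n\,\mathbb E[u^3\wedge u]+\frac1{n\varepsilon}\longrightarrow0. \tag{L}$$
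The initial point $y_0$ has law $f_n\,d\mu$, where
$$(f_n)\text{ is uniformly integrable, and }\ \mathbf E\big|f_n-\mathbf E[f_n\mid\mathcal G_{1+\lfloor ns\rfloor}]\big|\to0\ \text{ for every }s>0. \tag{D}$$
Condition (D) holds if $f_n=1$, or more generally if $\sup_n\|f_n\|_\theta<\infty$. It also holds for any fixed density on a fixed tower.

**Theorem 1 (homogenization).** *Assume (H), (L) and (D). Suppose that $\tilde a_n\to\tilde a$ and $\Sigma_n\to\Sigma$ pointwise. Then $\Sigma$ is positive semidefinite, and $\tilde a$ and $\Sigma^{1/2}$ are Lipschitz. Moreover $\hat x_n$ converges in law in $D([0,1],\mathbb R^d)$ to the solution of*
$$dX=\tilde a(X)\,dt+\Sigma(X)^{1/2}dW,\qquad X(0)=\xi, \tag{3}$$
*where $W$ is a standard Brownian motion. The same holds along subsequences.*

By (2) and (L), $\tilde a_n$ is bounded in $C^1$ and $\Sigma_n$ is bounded in $C^2$. Hence, without any convergence hypothesis, $(\hat x_n)$ is tight and every limit point is a diffusion of the form (3).

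For a sequence $z=(z_j)$ in $\mathbb R^d$, put
$$S^{(r)}_{s,t}(z)=\sum_{s\le j_1<\dots<j_r<t}z_{j_1}\otimes\dots\otimes z_{j_r}.$$
Given $v:\Delta\to\mathbb R^d$ and $\varrho>2$, take $z_j=v\circ T^j$ and put
$$\mathcal V^{(r)}_n=\max_{0=t_0<\dots<t_m=n}\Big(\sum_i|S^{(r)}_{t_i,t_{i+1}}|^{\varrho/r}\Big)^{1/\varrho}\ \ge\ \max_{k\le n}|S^{(r)}_{0,k}|^{1/r}.$$

**Theorem 2 (iterated WIP).** *Assume (L) and (D). For each $n$ let $v:\Delta\to\mathbb R^d$ have mean zero and $\|v\|_\theta\le K$. Suppose that $n\varepsilon^2\mathcal E_{1/\varepsilon}(v^i,v^j)\to E^{ij}$ and $n\varepsilon^2\mathcal S_{1/\varepsilon}(v^i,v^j)\to\Sigma^{ij}$. Then*
$$\big(\varepsilon S^{(1)}_{0,\lfloor nt\rfloor},\ \varepsilon^2S^{(2)}_{0,\lfloor nt\rfloor}\big)_{t\in[0,1]}\ \Longrightarrow\ \Big(W(t),\ \int_0^tW\otimes dW+Et\Big)_{t\in[0,1]},$$
*where $W$ is a Brownian motion with covariance $\Sigma$. Moreover $(\varepsilon\mathcal V_n^{(r)})_n$ is tight for all $r\ge1$ and $\varrho>2$.*

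By interpolation, the convergence therefore holds in the $\varrho$-variation rough path metric. If $\varepsilon=n^{-1/2}$ and $\tau_n^2$ is uniformly integrable, then (L) holds and $\mathcal E_{\sqrt n}-\mathcal E_\infty\to0$. So the iterated WIP of [KKM22] is a special case.

**Theorem 3 (iterated moments).** *Let $q\ge2$, $\varrho>2$ and $r\ge1$. There is $C=C(K,\theta,d,q,\varrho,r)$ such that, for every $(K,\theta)$-tower, every Hölder $v$ of mean zero and every $n\ge1$,*
$$\mathbf E\big(\mathcal V_n^{(r)}\big)^q\le C\|v\|_\theta^q\Big\{\big(n\,\mathbb E[(\tau\wedge n)^2]\big)^{q/2}+n\,\mathbb E\big[\tau(\tau\wedge n)^{q-1}\big]\Big\}.$$

The right side is $O(n^{q/2})$ if $\tau\in L^2$ and $q=2$. The same is true if $\mathbb P(\tau>t)=O(t^{-p})$ with $p>2$ and $q=2(p-1)$. These cases give the bounds of [KKM22, FV22]. For tails $O(t^{-2})$ we obtain, for example, $\mathbf E\max_{k\le n}|S^{(2)}_{0,k}|=O(n\log n)$. For polynomial tails, the orders in Theorem 3 are those shown in [GoM14] to be optimal already for ordinary Birkhoff sums.

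**Theorem 4 (rate).** *Fix a tower with $\tau\in L^2$, and take $\varepsilon=n^{-1/2}$. Assume (H), and that $a:\Delta\to C^4$ and $b:\Delta\to C^5$ are Hölder. Let $X$ solve (3), with coefficients defined using $\mathcal E_\infty$ and $\mathcal S_\infty$. Then there is $C$ such that, for all $g\in C^6$ and $n\ge1$,*
$$\max_{j\le n}\big|\mathbf E\,g(x_j)-\mathrm E\,g(X(j/n))\big|\le C\|g\|_{C^6}\,\delta_n,\qquad \delta_n=\mathbb E\big[\tau^2\min(1,\tau/\sqrt n)\big].$$
*In particular, the error is $O(n^{-1/2})$ if $\tau\in L^3$. It is $O(n^{-(p-2)/2})$ if $\mathbb P(\tau>t)=O(t^{-p})$ with $2<p<3$. Neither order can be improved.*

Recall that $\tau$ lies in the domain of attraction of the normal law when $L(R)=\mathbb E[\tau^21_{\tau\le R}]$ is slowly varying.

**Corollary 5 (a fixed tower).** *Fix the tower and functions $a,b$ satisfying (H).*

*(a) If $\tau\in L^2$ and $\varepsilon=n^{-1/2}$, then $\hat x_n\Rightarrow X$ for every initial law absolutely continuous with respect to $\mu$. The coefficients are given by $\mathcal E_\infty$ and $\mathcal S_\infty$.*

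*(b) Suppose that $L$ is slowly varying, $\varepsilon_n\to0$ and $n\varepsilon_n^2L(1/\varepsilon_n)\to1$. Then (L) holds, so Theorems 1 and 2 apply.*

*(c) Conversely, suppose that the base is a full-branch Gibbs–Markov map and that $\tau\notin L^2$. Let $v=1-\bar\tau1_{\ell=0}$. If $\varepsilon_nS^{(1)}_{0,\lfloor nt\rfloor}$ converges under $\mu$ to a nondegenerate Brownian motion for some sequence $\varepsilon_n>0$, then $L$ is slowly varying.*

Now let $T_n$ be the intermittent map of $[0,1]$ given by $y(1+2^{\gamma_n}y^{\gamma_n})$ for $y\le\frac12$ and by $2y-1$ for $y>\frac12$. Let $\mu_n$ be its absolutely continuous invariant probability measure, and let $\tau_n$ be the first return time to $Y=(\frac12,1]$.

**Corollary 6 (the critical intermittent map).** *Let $\gamma_n\to\frac12$, from either side and at any speed. For large $n$ define $\varepsilon_n$ by*
$$n\int_Y\min(\varepsilon_n\tau_n,1)^2\,d\mu_n=1.$$
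*Let $a_n:[0,1]\to C^1$ and $b_n:[0,1]\to C^2$ be bounded in a Hölder norm, with $\int b_n(x,\cdot)\,d\mu_n=0$. Suppose that $\int a_n(x,\cdot)\,d\mu_n\to\bar a(x)$ and $b_n(x,0)\to\beta(x)$ for each $x$. Then, under $\mu_n$, the process $\hat x_n$ converges to the solution of the Stratonovich equation*
$$dX=\bar a(X)\,dt+\beta(X)\circ dW,\qquad X(0)=\xi,$$
*where $W$ is a standard one-dimensional Brownian motion.*

*If $\gamma_n\equiv\frac12$, then $\varepsilon_n\sim(h(\tfrac12)\,n\log n)^{-1/2}$, where $h$ is the invariant density. In this case any absolutely continuous initial law may be used.*

## 3. A mixing lemma

Unless stated otherwise, constants $C$ depend only on $K,\theta,d$. Put $\lambda=\theta^{1/4}$ and fix a symbol $*\in\mathcal A$.

Approximation by simple functions extends (M) to integrable, $\mathcal F^m$-measurable, Banach-valued $G$:
$$\|\mathbb E_0G-\mathbb EG\|\le K\theta^m\,\mathbb E\|G\|. \tag{4}$$
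In particular, $\mathbb E_kG\le(1+K)\mathbb EG$ for nonnegative $\mathcal F^k$-measurable $G$. We use this without comment.

Let $G$ be a Banach-valued function on $\Omega$, and let $e=e(\omega_0)\ge0$ be integrable. We write $G\prec e$ if
$$\|G\|\le Ce,\qquad\|G(\omega)-G(\omega')\|\le C\theta^se(\omega)\quad\text{whenever }\omega\sim_s\omega'.$$

**Lemma 7.** *Let $G\prec e$ take values in a Banach space $\mathcal B$.*

*(a) We have $\|\mathbb E_{-l}G-\mathbb EG\|\le C\theta^{l/2}\mathbb Ee$ for $l\ge0$, and $\|G-\mathbb E_lG\|\le C\theta^le$ for $l\ge1$.*

*(b) Suppose that $\mathbb EG=0$. Let $Q\prec e'$ take values in the space $L(\mathcal B,\mathcal B')$ of bounded operators. For $m\ge1$ put $\Gamma=Q\,(G\circ\sigma^m)$, $r=\lceil m/2\rceil$ and $\bar e=\mathbb Ee\,\mathbb Ee'$. Then, for $l\ge0$,*
$$\mathbb E_0\|\Gamma\|\le C\bar e,\qquad\mathbb E_0\|\mathbb E_r\Gamma\|\le C\lambda^m\bar e,\qquad\|\mathbb E_{-l}\Gamma-\mathbb E\Gamma\|\le C\lambda^{\max(l,m)}\bar e.$$
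*In particular, $\|\mathbb E\Gamma\|\le C\lambda^m\bar e$.*

*Proof.* Let $G^s$ be $G$ evaluated after replacing every $\omega_j$ with $|j|>s$ by $*$. Then $\|G-G^s\|\le C\theta^se$. Define $Q^s$ in the same way.

(a) For the first bound, replace $G$ by $G^{\lfloor l/2\rfloor}$ and use (4). For the second, note that $G^{l-1}$ and $e$ are $\mathcal F_l$-measurable.

(b) The first bound follows from $\|\Gamma\|\le Ce'\cdot e\circ\sigma^m$ by conditioning first on $\mathcal F_1$.

Since $1\le r\le m$, and $Q^{r-1}$ and $e'$ are $\mathcal F_r$-measurable, (a) gives
$$\|\mathbb E_r\Gamma\|\le\|Q^{r-1}\|\,\|\mathbb E_r(G\circ\sigma^m)\|+C\theta^re'\,\mathbb Ee\le C\lambda^me'\,\mathbb Ee .$$
This proves the second bound, and also the third when $l\le m$.

For $l>m$, take $s=\lfloor l/2\rfloor$. The function $Q^s(G^s\circ\sigma^m)$ is $\mathcal F^{-s}$-measurable and differs from $\Gamma$ by at most $C\theta^se'\cdot e\circ\sigma^m$. Apply (4) to it. ∎

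## 4. Proof of Theorem 3

In this section constants may also depend on $q,\varrho,r$. We may assume $\|v\|_\theta=1$ and, by monotonicity, $\varrho<3$. For a sequence $z$ put
$$\mathcal V_{s,t}(z)=\max_{s=t_0<\dots<t_m=t}\Big(\sum_i\big(|S^{(1)}_{t_i,t_{i+1}}|+|S^{(2)}_{t_i,t_{i+1}}|^{1/2}\big)^\varrho\Big)^{1/\varrho}.$$
The function $(s,t)\mapsto\mathcal V_{s,t}^\varrho$ is superadditive.

**Step 1: reduction to two levels.** We claim that $|S^{(r)}_{s,t}|\le C\mathcal V_{s,t}^r$. This is Lyons' extension argument [L98], by induction on $r\ge3$.

For a partition of $[s,t]$, consider the level-$r$ part of the tensor product
$$\prod_i\big(1+S^{(1)}+\dots+S^{(r-1)}\big)_{t_i,t_{i+1}}.$$
It equals $S^{(r)}_{s,t}$ for the finest partition and $0$ for the trivial one. Removing the point $t_i$ changes it by $\sum_{k=1}^{r-1}S^{(k)}_{t_{i-1},t_i}\otimes S^{(r-k)}_{t_i,t_{i+1}}$, which has norm at most $C\mathcal V^r_{t_{i-1},t_{i+1}}$. Among $m$ interior points, one satisfies $\mathcal V^\varrho_{t_{i-1},t_{i+1}}\le2\mathcal V_{s,t}^\varrho/m$. Since $\sum_mm^{-r/\varrho}<\infty$, the claim follows. Hence $\mathcal V_n^{(r)}\le C\mathcal V_{0,n}$.

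**Step 2: truncation and inducing.** Fix $1\le R\le n$, and put $\hat\tau=\tau1_{\tau\le R}$ and $z_j=(v1_{\tau\le R})\circ T^j$. We shall prove
$$\mathbf E\,\mathcal V_{0,n}(z)^q\le C\big\{(n\mathbb E\hat\tau^2)^{q/2}+n\mathbb E\hat\tau^q+(n\mathbb E[\tau1_{\tau>R}])^q\big\}. \tag{5}$$
Let $V=1_{\tau\le R}\sum_{\ell<\tau}v_\ell$ and $\tilde V=V-\mathbb EV$. Then $V\prec\hat\tau$ and $|\mathbb EV|\le\mathbb E[\tau1_{\tau>R}]$. For the rest of this section, a subscript $k$ on a function on $\Omega$ denotes composition with $\sigma^k$.

Any subinterval of $[0,n)$ consists of consecutive complete excursions with indices in $[1,n)$, together with at most two pieces of excursions. The second-order sum of $z$ within excursion $k$ has norm at most $\hat\tau_k^2$. Use Chen's identity
$$S^{(2)}_{s,t'}=S^{(2)}_{s,t}+S^{(2)}_{t,t'}+S^{(1)}_{s,t}\otimes S^{(1)}_{t,t'}$$
and the inequality $\|\cdot\|_{\ell^\varrho}\le\|\cdot\|_{\ell^2}$. They give
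$$\mathcal V_{0,n}(z)\le C\mathcal V_{1,n}(V)+C\Big(\sum_{0\le k<n}\hat\tau_k^2\Big)^{1/2}.$$
Also,
$$|S^{(2)}_{s,t}(V)-S^{(2)}_{s,t}(\tilde V)|\le2(t-s)|\mathbb EV|\,\mathcal V_{s,t}(\tilde V)+(t-s)^2|\mathbb EV|^2.$$
Therefore $\mathcal V_{1,n}(V)\le C\mathcal V_{1,n}(\tilde V)+Cn|\mathbb EV|$.

**Step 3: martingale approximation.** We use Gordin's decomposition
$$\chi=\sum_{k\ge0}\mathbb E_0\tilde V_k-\sum_{k<0}(\tilde V_k-\mathbb E_0\tilde V_k),\qquad M=\tilde V+\chi\circ\sigma-\chi=\sum_{k\in\mathbb Z}(\mathbb E_1-\mathbb E_0)\tilde V_k. \tag{6}$$
By Lemma 7(a) the series converge, and
$$|\chi_k|+|\chi_{k+1}|+|M_k|+|\tilde V_k|\le CZ_k,\qquad Z_k=\mathbb E\hat\tau+\sum_{j\ge0}\theta^j\hat\tau_{k-j}.$$
Under $\mu$, the variables $M_k$, $k\ge1$, are martingale differences. Summation by parts gives $S^{(1)}_{s,t}(\tilde V)=S^{(1)}_{s,t}(M)+\chi_s-\chi_t$ and
$$S^{(2)}_{s,t}(\tilde V)=S^{(2)}_{s,t}(M)+\chi_s\otimes S^{(1)}_{s,t}(\tilde V)-S^{(1)}_{s,t}(M)\otimes\chi_t+\sum_{s\le k<t}(M_k\otimes\chi_{k+1}-\chi_k\otimes\tilde V_k).$$
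Thus $\mathcal V_{1,n}(\tilde V)\le C\mathcal V_{1,n}(M)+C(\sum_{0\le k<n}Z_k^2)^{1/2}$.

The Burkholder–Davis–Gundy inequality for martingale rough paths ([CF19, Theorem 4.7]; see also [KZ19, Theorem 1.1]) states that, for $q>1$ and $\varrho>2$,
$$\mathbf E\,\mathcal V_{1,n}(M)^q\le C\,\mathbf E\Big(\sum_{1\le k<n}|M_k|^2\Big)^{q/2}.$$
So it remains to bound $\mathbf E(\sum_{0\le k<n}Z_k^2)^{q/2}$.

**Step 4: the square function.** Put $\Theta_k=\sum_{1\le j<k}\hat\tau_j^2$. By Cauchy–Schwarz,
$$\sum_{0\le k<n}Z_k^2\le C\Big(n\mathbb E\hat\tau^2+\sum_{j\le0}\theta^{|j|}\hat\tau_j^2+\Theta_n\Big).$$
We have $\mathbf E\hat\tau_0^q\le R\,\mathbb E\hat\tau^q$, and (M) gives $\mathbf E\hat\tau_j^q\le C\mathbb E\hat\tau^q$ for $j\ne0$. So the middle term contributes at most $Cn\mathbb E\hat\tau^q$.

Telescoping gives $\Theta_n^{q/2}\le C\sum_{1\le k<n}(\hat\tau_k^q+\hat\tau_k^2\Theta_k^{q/2-1})$. Conditioning the $k$th term on $\mathcal G_k$, we obtain
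$$\mathbf E\Theta_n^{q/2}\le Cn\mathbb E\hat\tau^q+Cn\mathbb E\hat\tau^2\;\mathbf E\Theta_n^{q/2-1}.$$
By Young's inequality, $\mathbf E\Theta_n^{q/2}\le Cn\mathbb E\hat\tau^q+C(n\mathbb E\hat\tau^2)^{q/2}$. This proves (5).

**Step 5: removing the truncation.** We have
$$\mu\big(z_j\ne v\circ T^j\text{ for some }j<n\big)\le\mathbb E[\tau1_{\tau>R}]+Cn\mathbb P(\tau>R). \tag{7}$$
Take $R=n$. The right side of (7) is then at most $C\mathbb E[\tau1_{\tau>n}]$, and on this event we use the trivial bound $\mathcal V_{0,n}\le2n$. This contribution and the last term of (5) are both at most
$$Cn^q\,\mathbb E[\tau1_{\tau>n}]\le Cn\,\mathbb E[\tau(\tau\wedge n)^{q-1}].$$
Theorem 3 follows. ∎

## 5. The main estimate

In this section $n$ is fixed. We assume (H), $n\mathbb E[u^2\wedge u]\le K$ and $\kappa:=1/(n\varepsilon)\le1$. Since $u\ge\varepsilon$,
$$n\varepsilon^2\le K,\qquad\varepsilon\le K\kappa\le K\eta_n .$$

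Let $c\in(0,1]$ be a constant, to be chosen in Lemma 9. The *truncated system* is (1) with $a$ and $b$ multiplied by $1_{u\le c}$. Put
$$w=u1_{u\le c},\qquad w_k=w\circ\sigma^k,\qquad\zeta=w^2+\kappa w.$$
Then
$$\mathbb Ew\le C\varepsilon,\qquad n\mathbb E\zeta\le C,\qquad n\mathbb E[w\zeta]+n\mathbb E[u1_{u>c}]+\mathbb E[\tau1_{u>c}]+\mathbf Ew_0\le C\eta_n. \tag{8}$$
For the last term we used $\mathbf Ew_0\le\mathbb E[\tau w]=\varepsilon^{-1}\mathbb Ew^2\le K\kappa$.

Let $D(x,\omega)$ be the displacement of the truncated slow variable over the complete excursion that starts at $(x,(\omega,0))$. Define
$$A=\frac{1_{u\le c}}{n}\sum_{\ell<\tau}a_\ell,\qquad B=1_{u\le c}\,\varepsilon\sum_{\ell<\tau}b_\ell,\qquad\mathbb B=1_{u\le c}\,\varepsilon^2\sum_{i<j<\tau}(\nabla b_j)\,b_i .$$
Clearly $B\prec w$ in $C^2$, and $A,\mathbb B\prec\zeta$ in $C^1$.

**Lemma 8.** *With constants independent of $c$, we have $\|D\|_{C^1}\le Cw$. In $C^0$ we have*
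$$D\prec w,\qquad D-B\prec\zeta,\qquad|D-B-A-\mathbb B|\le Cw\zeta .$$

*Proof.* Suppose $u\le c$, since otherwise everything vanishes. Let $D_\ell$ be the displacement after $\ell$ steps, so that
$$D_{\ell+1}=D_\ell+\varepsilon(b_\ell+\kappa a_\ell)(x+D_\ell).$$
Since $\varepsilon\tau\le1$, the discrete Gronwall inequality gives $\|D_\ell\|_{C^1}\le Cw$. Let primes denote evaluation at $\omega'\sim_s\omega$. Then
$$|D_{\ell+1}-D'_{\ell+1}|\le(1+C\varepsilon)|D_\ell-D'_\ell|+C\varepsilon\theta^s,$$
so $|D_\ell-D_\ell'|\le Cw\theta^s$.

Next, for $j\le\tau$,
$$D_j-\varepsilon\sum_{\ell<j}b_\ell(x)=\sum_{\ell<j}\Big\{n^{-1}a_\ell(x+D_\ell)+\varepsilon\big[b_\ell(x+D_\ell)-b_\ell(x)\big]\Big\}. \tag{9}$$
Each summand is $O(n^{-1}+\varepsilon w)$. On passing from $\omega$ to $\omega'$ it changes by $O(\theta^s(n^{-1}+\varepsilon w))$, because $\|a_\ell-a'_\ell\|_{C^1}+\|b_\ell-b'_\ell\|_{C^1}\le C\theta^s$. Since $\tau(n^{-1}+\varepsilon w)=\zeta$, the expression (9) is $O(\zeta)$ and $D-B\prec\zeta$.

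Finally, this bound on (9) shows that the $\ell$th summand equals
$$n^{-1}a_\ell(x)+\varepsilon^2\nabla b_\ell(x)\sum_{i<\ell}b_i(x)+O(n^{-1}w+\varepsilon\zeta).$$
Summing over $\ell<\tau$ gives the last estimate. ∎

Let $X_0=\xi$. For $k\ge1$, let $X_k$ be the truncated slow variable at the start of excursion $k$. Then
$$X_{k+1}=X_k+D(X_k,\sigma^k\omega)\qquad(k\ge1).$$
The variable $X_k$ is not $\mathcal G_k$-measurable, but it nearly is. For $k\ge1$ and $r\ge0$, let $X_k^{[r]}$ be $X_k$ evaluated after replacing every $\omega_j$ with $j\ge k+r$ by $*$. This variable is $\mathcal G_{k+r}$-measurable. Put $\tilde X_k=X_k^{[0]}$.

**Lemma 9.** *For a suitable $c=c(K,\theta,d)$,*
$$|X_k-X_k^{[r]}|\le C\theta^r\bar w_k,\qquad\text{where }\ \bar w_k=\sum_{0\le j<k}\lambda^{k-j}w_j .$$
*The variable $\bar w_k$ is $\mathcal G_k$-measurable and bounded by $C$. Moreover, $\sum_{k\le n+1}\mathbf E(w_k+\bar w_k)\le Cn\varepsilon$.*

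*Proof.* Let $d_j$ be the distance between the values of $X_j$ for the original and the modified sequence, so $d_0=0$. The proof of Lemma 8 also applies to the incomplete excursion $0$. Hence
$$d_{j+1}\le(1+C_0c)\,d_j+Cw_j\theta^{k+r-1-j}\qquad(0\le j<k),$$
with $C_0$ independent of $c$. Choose $c$ such that $(1+C_0c)\theta\le\lambda$, and iterate. The last assertion follows from $w_0\le1\le n\varepsilon$ and $\mathbf Ew_j\le C\varepsilon$ for $j\ge1$. ∎

**Proposition 10.** *For every $\phi\in C^3$ and every $(\mathcal G_k)$-stopping time $N$ with $1\le N\le n+1$,*
$$\Big|\mathbf E\Big[\phi(X_N)-\phi(X_1)-\frac{\bar\tau}n\sum_{1\le k<N}\mathcal L_n\phi(X_k)\Big]\Big|\le C\eta_n\|\phi\|_{C^3}.$$
*Moreover, $\Sigma_n(x)$ is within $C\eta_n$ of a positive semidefinite matrix.*

*Proof.* Assume $\|\phi\|_{C^3}=1$. Put $H_k=1_{k<N}$, which is $\mathcal G_k$-measurable. For a function $G(x,\omega)$ define
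$$I(G)=\mathbf E\sum_{k\ge1}H_k\,G(X_k,\sigma^k\omega),\qquad|G|_*=\operatorname{ess\,sup}\ \mathbb E_0[\operatorname{Lip}_xG].$$
The operators $\mathbb E$ and $\mathbb E_r$ act on $G$ with $x$ fixed.

**Step 1: conditioning.** For $r\ge0$,
$$|I(G)-I(\mathbb E_rG)|\le Cn\varepsilon\,\theta^r|G|_* . \tag{10}$$
Indeed, the two expectations become equal when $X_k$ is replaced by the $\mathcal G_{k+r}$-measurable variable $X_k^{[r]}$. By Lemma 9 and conditioning on $\mathcal G_k$, this replacement changes the $k$th term of each by at most $C\theta^r|G|_*\mathbf E\bar w_k$. Here we used $|\mathbb E_rG|_*\le|G|_*$.

**Step 2: averaging.** Suppose that $\|\mathbb E_{-l}G-\mathbb EG\|_{C^1}\le g_l$ for constants $g_l$, $l\ge0$. We claim that, for every $r\ge0$,
$$|I(G)-I(\mathbb EG)|\le Cn\varepsilon\Big(\theta^r|G|_*+|\mathbb E_rG|_*+\sum_{l\ge0}g_l\Big). \tag{11}$$
Apply (10) to $G$, and then to $\mathbb E_rG$ with $0$ in place of $r$. It remains to bound $I(G')$, where $G'=\mathbb E_0G-\mathbb EG$. In $I(G')$ we may replace $X_k$ by $\tilde X_k$ at a cost of $Cn\varepsilon g_0$.

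For any sequence $(Y_j)$ and any function $F$,
$$H_kF(Y_k)=F(Y_1)-\sum_{i=1}^k1_{N=i}F(Y_i)+\sum_{1\le j<k}H_j\big[F(Y_{j+1})-F(Y_j)\big]. \tag{12}$$
Use this with $Y=\tilde X$ and $F=G'(\cdot,\sigma^k\omega)$. Condition the three kinds of terms on $\mathcal G_1$, $\mathcal G_i$ and $\mathcal G_{j+1}$ respectively. The expectation of (12) is then bounded in absolute value by
$$g_{k-1}+\sum_{i\le k}g_{k-i}\,\mu(N=i)+\sum_{1\le j<k}g_{k-j-1}\,\mathbf E|\tilde X_{j+1}-\tilde X_j|.$$
We have $|\tilde X_{j+1}-\tilde X_j|\le C(w_j+\bar w_j+\bar w_{j+1})$. Summing over $k\le n$, and using Lemma 9 and $n\varepsilon\ge1$, gives (11).

**Step 3: Taylor expansion.** By Lemma 8,
$$\phi(x+D)-\phi(x)=\nabla\phi\cdot B+G_2+O(w\zeta),\qquad G_2=\nabla\phi\cdot(A+\mathbb B)+\tfrac12\nabla^2\phi:B\otimes B .$$
We have $G_2\prec\zeta$ in $C^1$. Lemma 7(a), (8) and (11) give $I(G_2)=I(\mathbb EG_2)+O(\varepsilon)$.

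Since $b$ has mean zero, $n|\mathbb EB|\le Cn\mathbb E[u1_{u>c}]\le C\eta_n$. Put $G_1=\nabla\phi\cdot(B-\mathbb EB)$. Then $\mathbb EG_1=0$ and $G_1\prec w+\varepsilon$ in $C^2$, and
$$\mathbf E[\phi(X_N)-\phi(X_1)]=I(G_1)+I(\mathbb EG_2)+O(\eta_n). \tag{13}$$

**Step 4: the first-order term.** For $1\le i\le k$ and $U\in\mathcal G_i$,
$$\big|\mathbf E[1_U\,G_1(X_i,\sigma^k\omega)]\big|\le C\varepsilon\lambda^{k-i}\mu(U). \tag{14}$$
To see this, take $r=\lfloor(k-i)/2\rfloor$ and replace $X_i$ by $X_i^{[r]}$, at a cost of $C\theta^r\varepsilon\mu(U)$. Then condition on $\mathcal G_{i+r}$ and use Lemma 7(a).

Now apply (12) with $Y=X$ and $F=G_1(\cdot,\sigma^k\omega)$. Take expectations and sum over all $k\ge1$. By (14), all the series converge absolutely, and the first two terms contribute $O(\varepsilon)$. Writing $m=k-j$, we obtain
$$I(G_1)=\sum_{m\ge1}\big(I(\Gamma'_m)+I(\Gamma''_m)\big)+O(\varepsilon).$$
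Here $\Gamma'_m=Q'(G_1\circ\sigma^m)$ and $\Gamma''_m=Q''(G_1\circ\sigma^m)$, where
$$Q'g=B\cdot\nabla g,\qquad Q''g=g(\cdot+D)-g-B\cdot\nabla g .$$
These operators satisfy
$$Q'\prec w\ \text{ in }L(C^2,C^1),\qquad\|Q''\|_{L(C^2,C^1)}\le Cw,\qquad Q''\prec\zeta\ \text{ in }L(C^2,C^0).$$
The first two statements follow from $B\prec w$ and $\|D\|_{C^1}\le Cw$. For the third, write
$$Q''g=\big[g(x+D)-g(x)-D\cdot\nabla g(x)\big]+(D-B)\cdot\nabla g(x).$$
The derivative of the bracket with respect to $D$ is $O(|D|\,\|g\|_{C^2})$, so the statement follows from Lemma 8.

Take $r=\lceil m/2\rceil$. Lemma 7(b) and (11) give
$$|I(\Gamma'_m)-I(\mathbb E\Gamma'_m)|\le Cn\varepsilon\cdot m\lambda^m\varepsilon^2\le Cm\lambda^m\varepsilon .$$
Also $|\Gamma''_m|_*\le C\varepsilon^2$, so (10) and Lemma 7(b) give
$$|I(\Gamma''_m)|\le Cn\varepsilon^3\theta^r+|I(\mathbb E_r\Gamma''_m)|\le C\lambda^m(n\varepsilon^3+n\varepsilon\,\mathbb E\zeta)\le C\lambda^m\varepsilon .$$
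Combining these estimates with (13),
$$\mathbf E[\phi(X_N)-\phi(X_1)]=I(J\phi)+O(\eta_n),\qquad J\phi=\mathbb EG_2+\sum_{m\ge1}\mathbb E\Gamma'_m .$$

**Step 5: identifying the generator.** The operator $J$ is a second-order differential operator. Twice its second-order coefficient is
$$\mathbb E[B\otimes B]+\sum_{m\ne0}\operatorname{Cov}(B,B\circ\sigma^m).$$
This is the asymptotic covariance matrix of $(B\circ\sigma^m)_m$ plus $\mathbb EB\otimes\mathbb EB$, so it is positive semidefinite.

By (8), each of the following changes alters the coefficients of $nJ$ by $O(\eta_n)$.

- Remove the factor $1_{u\le c}$ from $A$, and from the diagonal terms $\varepsilon^2b_\ell\otimes b_\ell$ of $B\otimes B$. This costs $C\mathbb E[\tau1_{u>c}]$.
- Replace $1_{u\le c}$ by $1_{u\le1}$ in $\mathbb B$ and in the off-diagonal terms of $B\otimes B$. This costs $Cn\mathbb E[u^21_{c<u\le1}]$.
- In $\sum_m\mathbb E\Gamma'_m$, replace both $B$ and $B-\mathbb EB$ by the mean-zero function $\varepsilon\sum_{\ell<\tau}b_\ell$. By bilinearity and Lemma 7(b), this costs $Cn\varepsilon\,\mathbb E[u1_{u>c}]$.

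After these changes, $nJ$ is exactly $\bar\tau\mathcal L_n$. Both assertions follow. ∎

### The clock

From now on we adjoin to the slow variable a time coordinate. It has initial value $0$, $a$-component $1$ and $b$-component $0$. We keep the notation $X_k,\tilde X_k$ for the enlarged variables, and write $t_k$ for the time coordinate of $X_k$. The variable $t_k$ is $\mathcal G_k$-measurable. Proposition 10 holds for the enlarged system with generator $\partial_t+\mathcal L_n$.

Let $\mathcal U$ be the event that $u\circ\sigma^k\le c$ for $0\le k\le n$, and let $w^*=\max_{0\le k\le n}w_k$. By (8),
$$\mu(\mathcal U^c)\le C\eta_n,\qquad\mathbf E(w^*)^3\le\mathbf Ew_0+Cn\mathbb Ew^3\le C\eta_n. \tag{15}$$
On $\mathcal U$ the truncation has no effect during excursions $0,\dots,n$. So on $\mathcal U$ we have $t_{n+1}>1$ and
$$|(j/n,x_j)-X_k|\le Cw_{k-1}\qquad\text{whenever }t_{k-1}\le j/n\le t_k,\ \ 1\le k\le n+1. \tag{16}$$

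## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

By the uniform $C^1$ and $C^2$ bounds, the coefficients converge locally uniformly. The limit $\tilde a$ is bounded and Lipschitz, and $\Sigma$ is bounded with bounded Lipschitz derivative. By Proposition 10, $\Sigma$ is positive semidefinite.

A positive semidefinite matrix field with bounded second derivatives has a Lipschitz square root, with constant controlled by that bound [SV79, Theorem 5.2.3]. By mollification this applies to $\Sigma$. Hence the martingale problem for $\mathcal L=\tilde a\cdot\nabla+\frac12\Sigma:\nabla^2$ is well posed.

It suffices to prove convergence along subsequences on which $\bar\tau$ has a limit $\bar\tau_\infty\in[1,K]$.

Let $Z_n(s)=\tilde X_{1+\lfloor ns\rfloor}$ for $s\in[0,1]$. The jumps of $Z_n$, the distance $|Z_n(0)-(0,\xi)|$ and the quantity $\max_{1\le k\le n+1}|X_k-\tilde X_k|$ are all at most $Cw^*$. By (15), this tends to $0$ in $L^1(\mu)$.

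For $\phi\in C^3(\mathbb R^{1+d})$ put
$$M_k^\phi=\phi(\tilde X_k)-\frac{\bar\tau}n\sum_{1\le j<k}(\partial_t+\mathcal L_n)\phi(\tilde X_j),\qquad1\le k\le n+1 .$$
This process is adapted and uniformly bounded. The functions $(\partial_t+\mathcal L_n)\phi$ are uniformly Lipschitz, so Proposition 10 gives $\sup_N|\mathbf E[M_N^\phi-M_1^\phi]|\to0$.

If $N\le N'$ are stopping times and $U\in\mathcal G_N$, then $N'1_U+N1_{U^c}$ is a stopping time. Therefore
$$\sup_{N\le N'\le n+1}\mathbf E\Big|\mathbf E\big[M^\phi_{N'}-M^\phi_N\mid\mathcal G_N\big]\Big|\longrightarrow0. \tag{17}$$

**Tightness.** Let $\psi\ge0$ be smooth, vanish at $0$, and equal $1$ outside the unit ball. For $R\ge1$ put $\phi(z)=\psi((z-(0,\xi))/R)$. Then $|(\partial_t+\mathcal L_n)\phi|\le C/R$. Apply (17) between time $1$ and the exit time from the ball of radius $R$ about $(0,\xi)$, capped at $n+1$. This gives
$$\limsup_n\mu\Big(\sup_s|Z_n(s)-(0,\xi)|>R\Big)\le C/R .$$

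Next let $\phi\in C^3$ be arbitrary, and let $N\le N'\le N+\delta n+1$. Write
$$\big(\phi(\tilde X_{N'})-\phi(\tilde X_N)\big)^2=\phi^2(\tilde X_{N'})-\phi^2(\tilde X_N)-2\phi(\tilde X_N)\big(\phi(\tilde X_{N'})-\phi(\tilde X_N)\big).$$
By (17) for $\phi$ and $\phi^2$, the expectation is at most $C_\phi\delta+o(1)$, uniformly in $N,N'$.

Taking for $\phi$ the coordinate functions, cut off outside a large ball, verifies Aldous' criterion [B99, Theorem 16.10]. So $(Z_n)$ is tight under $\mu$, and its limit points are continuous. By uniform integrability of $(f_n)$, the same holds under $f_n\,d\mu$.

**Identification of the limit.** Let $0<s<s'\le1$, and put $k=1+\lfloor ns\rfloor$ and $k'=1+\lfloor ns'\rfloor$. Let $\Psi$ be a bounded continuous function of finitely many values of $Z_n$ at times in $[0,s]$.

By (D), the limsup of the $L^1$ distance between $f_n$ and $\min(R,\mathbf E[f_n\mid\mathcal G_k])$ tends to $0$ as $R\to\infty$. Hence (17) gives
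$$\mathbf E\big[f_n\Psi\,(M^\phi_{k'}-M^\phi_k)\big]\to0 .$$
So every limit point of $Z_n$ under $f_n\,d\mu$ solves the martingale problem for $\bar\tau_\infty(\partial_t+\mathcal L)$ started at $(0,\xi)$. Thus
$$Z_n\Longrightarrow\big(\bar\tau_\infty s,\ X(\bar\tau_\infty s)\big)_{s\in[0,1]}.$$

**Time change.** On $\mathcal U$, let $k(t)\le n+1$ be the first $k\ge1$ with $t_k\ge\lfloor nt\rfloor/n$. Put $s_n(t)=(k(t)-1)/n$. By (16),
$$\sup_{t\le1}\big|(t,\hat x_n(t))-Z_n(s_n(t))\big|\le Cw^*+1/n .$$
The time coordinate of this estimate shows that $s_n(t)\to t/\bar\tau_\infty$ uniformly, in probability. The remaining coordinates then give $\hat x_n\Rightarrow X$. ∎

### Proof of Theorem 2

Let $h_R:\mathbb R^d\to\mathbb R^d$ be smooth and compactly supported, with $h_R(x)=x$ for $|x|\le R$. Apply Theorem 1 on $\mathbb R^d\times\mathbb R^{d\times d}$ with $\xi=0$, $a=0$ and
$$b\big((x,x'),y\big)=\big(v(y),\ h_R(x)\otimes v(y)\big).$$
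The limiting generator is that of the process
$$\Big(W(t),\ \int_0^th_R(W)\otimes dW+\int_0^t\nabla h_R(W)\,E\,ds\Big).$$
The first slow component is $\varepsilon S^{(1)}_{0,j}$, which does not depend on $R$. The second equals $\varepsilon^2S^{(2)}_{0,j}$ until the first leaves the ball of radius $R$. Letting $R\to\infty$ proves the convergence.

For tightness of the variation norms, use (5) and (7) with truncation level $1/\varepsilon$, which is at most $n$ for large $n$. By (L), $\varepsilon^q$ times the right side of (5) is bounded, and the right side of (7) tends to $0$. Step 1 of Section 4 and the uniform integrability of $(f_n)$ complete the proof. ∎

## 7. Proof of Theorem 4

Here constants may depend on the tower and on $a,b$. Assume $\|g\|_{C^6}=1$. We have $\eta_n\le2\delta_n$. The coefficients of $\mathcal L_n$ differ from those of the generator $\mathcal L$ of $X$ by at most $C\mathbb E[\tau^21_{\tau>\sqrt n}]\le C\delta_n$.

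**The backward equation.** Since $\tau\in L^2$, the decomposition (6) can be applied without truncation. It defines bounded linear maps $v\mapsto\chi$ and $v\mapsto M$ from mean-zero Hölder functions to $L^2(\mathbb P)$.

Let $M(x)$ correspond to $v=b(x,\cdot)$. Then $\bar\tau\Sigma(x)$ is the asymptotic covariance of the sequence $(V\circ\sigma^k)_k$, so
$$\bar\tau\,\Sigma(x)=\mathbb E[M(x)\otimes M(x)].$$
The map $x\mapsto M(x)\in L^2(\mathbb P)^d$ has four bounded derivatives. Hence $X$ has the law of the solution of an SDE with $C^4$ coefficients, driven by a cylindrical Brownian motion on $L^2(\mathbb P)$.

Such a solution is three times continuously differentiable in its initial point, and the derivatives have uniformly bounded moments [K90, §4.6]. So the semigroup $P_t$ of $X$ is bounded on $C^k$ for $k\le3$, uniformly in $t\le1$.

For $i\le3$ we have $\partial_t^iP_tg=P_t\mathcal L^ig$ and $\mathcal L^ig\in C^{6-2i}$. Thus $(t,x)\mapsto P_tg(x)$ has bounded continuous derivatives up to order three on $[0,1]\times\mathbb R^d$. Extend it to a function $\Phi\in C^3(\mathbb R^{1+d})$ with $\|\Phi\|_{C^3}\le C$.

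**Upper bound.** Fix $1\le j\le n$ and put
$$\phi(t,x)=\Phi(j/n-t,x),\qquad N=\min\{k\ge1:t_k\ge j/n\}\wedge(n+1).$$
For $1\le k<N$ we have $(\partial_t+\mathcal L)\phi(X_k)=0$. So Proposition 10 gives
$$|\mathbf E\phi(X_N)-\mathbf E\phi(X_1)|\le C\delta_n .$$
Next, $\phi(0,\xi)=\mathrm E\,g(X(j/n))$, and
$$|\mathbf E\phi(X_1)-\phi(0,\xi)|\le C\mathbf Ew_0\le C\delta_n.$$

On $\mathcal U$, (16) gives $|\phi(X_N)-g(x_j)|\le Cw_{N-1}$. On this event excursion $N-1$ is the one containing time $j-1$, so $w_{N-1}=w_0\circ T^{j-1}$. By invariance of $\mu$, (8) and (15),
$$\mathbf E|\phi(X_N)-g(x_j)|\le C\mathbf Ew_0+C\mu(\mathcal U^c)\le C\delta_n .$$
This proves the bound.

**Sharpness of $n^{-1/2}$.** Take independent symbols, $\tau=1$, $\xi=0$, $a=0$, and $b=v(\omega_0)$ with $\mathbb Ev=0$, $\mathbb Ev^2=1$ and $\mathbb Ev^3\ne0$. Then $\mathrm E\sin X(1)=0$. Expanding the characteristic function gives
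$$\mathbf E\sin x_n\sim-\tfrac16e^{-1/2}\,\mathbb Ev^3\,n^{-1/2}.$$

**Sharpness of $n^{-(p-2)/2}$.** Take independent symbols in $\{1,2,\dots\}$ with $\mathbb P(\omega_0=m)$ proportional to $m^{-p-1}$, and let $\tau=3\omega_0$. On the three thirds of an excursion, let $v$ take the values $1,-1,0$ and let $v'$ take the values $1,1,-2$.

Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With coordinates $x=(x^1,x^2)$, take
$$\xi=0,\qquad a=0,\qquad b=(v,\ \psi(x^1)v'),\qquad g(x)=\psi(x^2).$$
The function $v$ sums to zero over each complete excursion, so $\Sigma(0)=0$. Also $\tilde a(0)=0$. Hence $X\equiv0$ and $\mathrm E\,g(X(1))=0$.

In the fast–slow system, $x^1\le0$ during every last third, so $x^2$ is nondecreasing. If $\omega_0\le\sqrt n$, then any complete excursion with $\omega_k\ge5\sqrt n$ increases $x^2$ by at least $2$.

Let $n'=\lfloor n/(4\bar\tau)\rfloor$. For $1\le k\le n'$, consider the event on which:

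- $5\sqrt n\le\omega_k\le6\sqrt n$;
- the other excursions with index $i\in[0,n']$ have $\omega_i\le\sqrt n$ and total length at most $n/2$.

These events are disjoint. The two conditions are independent, and the second has probability tending to $1$, uniformly in $k$. So for large $n$ each event has probability at least $C^{-1}n^{-p/2}$, and on each of them $g(x_n)=1$. Therefore $\mathbf E\,g(x_n)\ge C^{-1}n^{1-p/2}$. ∎

## 8. Proofs of the corollaries

### Proof of Corollary 5

We enlarge $K$ when necessary.

(a) By dominated convergence, $\eta_n\le2\delta_n\to0$ and $\mathcal E_{\sqrt n}\to\mathcal E_\infty$. Apply Theorem 1.

(b) For $0<\delta<1$,
$$\mathbb E[\tau^31_{\tau\le R}]\le\delta RL(R)+R\big(L(R)-L(\delta R)\big).$$
So the left side is $o(RL(R))$. By Karamata's theorem,
$$\mathbb E[\tau1_{\tau>R}]=\int_R^\infty\big(L(t)-L(R)\big)t^{-2}\,dt=o\big(L(R)/R\big).$$
With $R=1/\varepsilon_n$, these give $n\mathbb E[u^2\wedge u]\to1$ and $n\mathbb E[u^3\wedge u]\to0$. Also $n\varepsilon_n\sim R/L(R)\to\infty$.

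(c) The limit is continuous, so $\varepsilon_n\to0$. The sum of $v$ over a complete excursion is $\tau-\bar\tau$. By the ergodic theorem, excursion $k_n=\lfloor n/(2\bar\tau)\rfloor$ starts at time $n/2+o(n)$. Hence
$$\varepsilon_n\sum_{0\le k<k_n}(\tau\circ\sigma^k-\bar\tau)$$
has a nondegenerate normal limit under $\mu$. By Eagleson's theorem [E76] the same holds under $\mathbb P$. The sequence $k_n$ takes every positive integer value.

Gouëzel [G10] proved the following for mixing Gibbs–Markov maps. If a function is constant on partition elements and is not in $L^2$, then its normalized Birkhoff sums have a nondegenerate limit law exactly when the corresponding sums of independent copies do, and the limits agree. So $\tau$ is in the domain of attraction of the normal law. ∎

### Proof of Corollary 6

Put $p=1/\gamma_n$ and $R=1/\varepsilon_n$. We use the following standard facts, which hold uniformly for $\gamma_n$ near $\frac12$ [LSV99, KKM17].

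- The first return maps to $Y$ have uniform expansion and distortion constants.
- $\mathbb P(\tau>t)\asymp t^{-p}$ for $t\ge1$.
- $T_n^\ell y\le C(\tau(y)-\ell)^{-p}$ for $y\in Y$ and $1\le\ell<\tau(y)$.

Since $\mu_n(Y)=1/\bar\tau$, the definition of $\varepsilon_n$ reads
$$nR^{-2}\,\mathbb E[(\tau\wedge R)^2]=\bar\tau .$$
Therefore $R\ge(n/\bar\tau)^{1/2}\to\infty$. For $p\ge\frac32$ we have $\mathbb E[(\tau\wedge R)^2]\le CR^{1/2}$. So $R=O(n^{2/3})$ and $n\varepsilon_n\to\infty$. Moreover,
$$nR^{-2}\int_1^Rt^{1-p}\,dt=nR^{-p}\int_{1/R}^1s^{1-p}\,ds\le C .$$
Since $p\to2$ and $R\to\infty$, both integrals tend to infinity by Fatou's lemma. Hence
$$n\varepsilon_n^2\to0,\qquad n\mathbb E[u^3\wedge u]\le CnR^{-p}\to0.$$
So (L) holds, and $n\mathbb E[u^21_{u\le1}]/\bar\tau\to1$.

Let $v,v'$ be mean-zero functions on $[0,1]$ with bounded Hölder norms. By the third fact above, there is $\delta\in(0,1)$ such that $\sum_{\ell<\tau}|v_\ell-v(0)|\le C\tau^{1-\delta}$, and likewise for $v'$. Thus
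$$\sum_{i<j<\tau}v_iv'_j=\tfrac12v(0)v'(0)\,\tau^2+O(\tau^{2-\delta}).$$
For every $m\ge1$,
$$n\varepsilon_n^2\,\mathbb E[\tau^{2-\delta}1_{\tau\le R}]\le n\varepsilon_n^2m^2+Cm^{-\delta},$$
so the left side tends to $0$. The series in $\mathcal E_R$ and the term $\mathbf E[vv']$ are bounded, so they vanish in the limit after multiplication by $n\varepsilon_n^2$. We conclude that, uniformly in $v,v'$,
$$n\varepsilon_n^2\,\mathcal E_R(v,v')=\tfrac12v(0)v'(0)+o(1),\qquad n\varepsilon_n^2\,\mathcal S_R(v,v')=v(0)v'(0)+o(1).$$

The functions $b_n(\cdot,0)$ are bounded in $C^2$, so their gradients converge to $\nabla\beta$. Hence
$$\tilde a_n\to\bar a+\tfrac12(\nabla\beta)\beta,\qquad\Sigma_n\to\beta\otimes\beta .$$
These are the Itô coefficients of the stated Stratonovich equation, and Theorem 1 applies.

For $\gamma_n\equiv\frac12$ one has $\mu_n(y\in Y:\tau>t)\sim h(\frac12)\,t^{-2}$ [G04]. This gives $R^2\sim2h(\frac12)\,n\log R\sim h(\frac12)\,n\log n$. The tower is then fixed, so (D) holds for every absolutely continuous initial law. ∎
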